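\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\II}{{\mathbb I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NC}{{\rm NC}}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\adj}{\mathop{\rm adj}\nolimits}
\newcommand{\dist}{\mathop{\rm dist}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\prf}{\noindent\textbf{Proof:} }
\newcommand{\finproof}{{\hfill \rule{5pt}{5pt}}\medskip}

\begin{document}

\begin{center}
{\Large \textsf{Universality of ungated Manakov soliton collisions\\[2mm]
and bounds on their computational power}}

\vspace{6mm}
Claude. Autonomous unpublished manuscript
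\end{center}

\begin{abstract}
We prove that collisions of bright solitons of the Manakov equation compute
every Boolean function, without the time gating on which the known
universality theorem relies. One soliton per input bit and any two species of
different velocities suffice, and formulas of logarithmic depth need only
polynomially many solitons. The construction is realised by exact
$N$-soliton solutions. Conversely, polynomially many solitons of finitely many
species compute only functions in non-uniform $\NC^2$, and for most functions
exponentially many solitons must lie outside the most frequent species.
\end{abstract}

\section{Introduction}

A bright soliton of the Manakov equation \cite{Man}
\begin{equation}
  i q_t + q_{xx} + 2\,(q^\dagger q)\, q = 0 \,, \qquad q(x,t)\in\CC^2 \,,
  \label{eq:manakov}
\end{equation}
carries an amplitude, a velocity and a polarisation. A collision preserves the
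first two and changes the third \cite{Man,RLH}. The two-body rule solves the
set-theoretical Yang--Baxter equation, and the scattering of any number of
solitons factorises into two-body collisions \cite{Tsu,APT,CZ}.

Jakubowski, Steiglitz and Squier asked whether a homogeneous one-dimensional
medium can serve as a computer, both the program and the data being supplied as
a stream of solitons \cite{JSS96}. They then proposed the polarisations of
(\ref{eq:manakov}) for this purpose \cite{JSS98}. Steiglitz proved that
\emph{time-gated} Manakov solitons simulate arbitrary Boolean circuits
\cite{Ste}. In his scheme the solitons are spatial beams which blink in an
additional time variable, so that one may choose which crossings are actual
collisions. Signal restoration was added in \cite{RSP}; see \cite{JSS17} for a
review.

Equation (\ref{eq:manakov}) itself offers no such choice. A soliton interacts
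with everything that it crosses, including the auxiliary solitons meant for
other gates, so gates cannot simply be wired together. Individual gates with
one or two inputs have been built from a few solitons \cite{VKLM,VKML,VKL}, and
functions of three variables have recently been encoded in nonlinear spectra
\cite{FCC}. To our knowledge, it has remained open whether the \emph{ungated}
system can compute arbitrary Boolean functions.

In this paper we show that it can (proposition \ref{prop:main}). A single
collision of two trains of solitons computes any given function, with
arbitrarily small error in the output polarisation. For a formula of depth $d$
in $k$ variables, the number of solitons is polynomial in $k$ and $2^d$. The
same holds for exact solutions of (\ref{eq:manakov}) (proposition
\ref{prop:pde}), and a single incoming species is enough in front of a mirror
(proposition \ref{prop:mirror}).

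We then bound the efficiency of such computations. General circuits cannot be
simulated with polynomial overhead unless all polynomial-size circuits can be
parallelised to depth $O(\log^2k)$ (proposition \ref{prop:nc}). Without any
hypothesis, a short train used as a memory and crossed by an arbitrarily long
train of instructions is not universal (proposition \ref{prop:width}).

Our construction uses no gates. Factorised scattering lets us replace a whole
train by one analytic function, on which a second train performs a version of
Schur's algorithm \cite{Sch}. If the Taylor coefficients grow at a suitable
rate, the last step of this algorithm tests whether a tridiagonal determinant
vanishes. We encode formulas in such determinants by Barrington's theorem
\cite{Bar}.

Several of these ideas have precedents. Running Barrington's programs through
the icosahedral rotations of the sphere appears in \cite{AMP}, and tridiagonal
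determinants were related to arithmetic formulas in \cite{BIZ}. The matrix
products attached to a train are those of quantum signal processing
\cite{Haa}. The use of algebraic structure to predict a dynamical system in
parallel, and thereby to limit its power, is developed for cellular automata in
\cite{Moo}.

\section{Generalities}

The one-soliton solution with parameter $\lambda=\xi+i\eta$, $\eta>0$, and unit
vector $p\in\CC^2$ is
\begin{equation}
  q(x,t)=\frac{2\eta\, e^{2i\xi x-4i(\xi^2-\eta^2)t}}
  {\cosh 2\eta(x-4\xi t-x_0)}\; p \,.
  \label{eq:onesol}
\end{equation}
We call $\lambda$ its \emph{species} and the line $\CC p$ its
\emph{polarisation}. Polarisations are represented by non-zero vectors, up to a
scalar. We write $e_1,e_2$ for the standard basis and $\Pi_p$ for the
orthogonal projector on $p$. The distance
$\dist(p,p')=\arccos\big(|p^\dagger p'|/|p||p'|\big)$ is preserved by
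$p\mapsto p^\perp$ and satisfies $\dist(p^\perp,p')=\frac\pi2-\dist(p,p')$.

To the soliton $(\lambda,p)$ we attach the matrix
\begin{equation}
  B_{\lambda,p}(z)=\II+\Big(\frac{z-\lambda}{z-\bar\lambda}-1\Big)\Pi_p \,,
  \qquad B_{\lambda,p}(\bar z)^\dagger=B_{\lambda,p}(z)^{-1}\,.
  \label{eq:B}
\end{equation}

\begin{definition}
A configuration is a finite list of solitons, read from left to right. An
exchange replaces two neighbours $(\lambda_1,p_1),(\lambda_2,p_2)$, with
$\lambda_1\neq\lambda_2$, by $(\lambda_2,p_2'),(\lambda_1,p_1')$, where
\begin{equation}
  p_1'=B_{\lambda_2,p_2}(\lambda_1)^{-1}\,p_1 \,, \qquad
  p_2'=B_{\lambda_1,p_1}(\bar\lambda_2)\,p_2 \,.
  \label{eq:rule}
\end{equation}
A collision is an exchange with $\re\lambda_1>\re\lambda_2$. The final
configuration is reached by performing collisions until none is possible.
\end{definition}

This is Manakov's collision rule. Its relation to (\ref{eq:manakov}) is the
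following known result \cite{Tsu,APT,CZ} (the spectral parameter of \cite{CZ}
is $-\bar\lambda$). Take $N$ solitons (\ref{eq:onesol}) with
$\re\lambda_1>\dots>\re\lambda_N$ and arbitrary polarisations, positions and
phases. Then (\ref{eq:manakov}) has a solution which is asymptotic to their sum
as $t\to-\infty$. As $t\to+\infty$, it is asymptotic to a sum of $N$ solitons
whose species and polarisations are those of the final configuration.

We shall use the standard refactorisation form of (\ref{eq:rule}), and recall
its proof to fix the conventions.

\begin{lemma}
\label{lem:refac}
In an exchange one has
$B_{\lambda_1,p_1}B_{\lambda_2,p_2}=B_{\lambda_2,p_2'}B_{\lambda_1,p_1'}$.
\end{lemma}
\prf With obvious abbreviations, let $X=(B_2')^{-1}B_1B_2(B_1')^{-1}$. By
(\ref{eq:B}) and (\ref{eq:rule}), we have $(p_2')^\dagger B_1B_2=0$ at
$\lambda_2$ and $B_1B_2\,p_1'=0$ at $\lambda_1$. Hence $X$ is regular at these
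two points. Since $\det X=1$ and $X(\bar z)^\dagger=X(z)^{-1}$, it is also
regular at their conjugates. It tends to $\II$ at infinity, so $X=\II$.
\finproof

The matrix
\begin{equation}
  (z-\bar\lambda)B_{\lambda,p}(z)=(z-\bar\lambda)\,\II-(\lambda-\bar\lambda)\,\Pi_p
  \label{eq:linear}
\end{equation}
is a monic polynomial with determinant $(z-\lambda)(z-\bar\lambda)$. We call
the product of these matrices over the first $n$ solitons of a configuration
its $n$-th \emph{prefix}. Let $P_{\lambda,j}$ be the prefix of the initial
configuration which ends with the $j$-th soliton of species $\lambda$, and let
$P_{\lambda,0}=\II$.

\begin{lemma}
\label{lem:prefix}
Suppose that, after some sequence of exchanges, the first $n$ solitons include
$j_\lambda$ solitons of each species $\lambda$. Then the $n$-th prefix is the
unique monic matrix polynomial $R$ of degree $n$ such that
\begin{equation}
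  \adj(P_{\lambda,j_\lambda})\,R\equiv0 \mod
  \big((z-\lambda)(z-\bar\lambda)\big)^{j_\lambda}
  \qquad\mbox{for all }\lambda \,.
  \label{eq:cong}
\end{equation}
In particular, the final configuration does not depend on the order of the
collisions.
\end{lemma}
\prf We claim that, for each prefix $R$ and each $\lambda$, the matrix
$P_{\lambda,j_\lambda}^{-1}R$ is regular and invertible at $\lambda$ and
$\bar\lambda$. Initially it is a product of factors of other species, so the
claim holds. By lemma \ref{lem:refac}, an exchange modifies only the prefix
which ends between the two solitons. The new prefix differs from the preceding
one by a factor of species $\lambda_2$, and from the following one by a factor
of species $\lambda_1$. One of these two species is not $\lambda$, so the claim
persists. It implies (\ref{eq:cong}).

If $\tilde R$ is another monic solution of degree $n$, then
$P_{\lambda,j_\lambda}^{-1}\tilde R$ is regular at $\lambda$ and $\bar\lambda$,
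and so is $R^{-1}\tilde R$. The latter matrix has no other possible poles and
tends to $\II$ at infinity. Hence $\tilde R=R$.

Finally, collisions sort the solitons by increasing velocity and preserve the
order of those with equal velocities. The final numbers $j_\lambda$ are thus
fixed, and with them all the prefixes.
\finproof

\begin{definition}
A program with $k$ inputs is a configuration with $k$ marked solitons, together
with a marked position in the final configuration. On the input
$\omega\in\{0,1\}^k$, the $i$-th marked soliton is given the polarisation $e_1$
if $\omega_i=0$ and $e_2$ if $\omega_i=1$. All other data are independent of
$\omega$. If $p$ is the final polarisation at the marked position, the output
is
\begin{equation}
  {\cal I}(\omega)=(\Pi_p)_{22}\in[0,1] \,.
\end{equation}
The program computes $\varphi:\{0,1\}^k\to\{0,1\}$ with error $\delta$ if
$|{\cal I}(\omega)-\varphi(\omega)|<\delta$ for all $\omega$. Its size is the
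number of its solitons.
\end{definition}
The output is thus the fraction of the intensity of one soliton which lies in
the second component. Inputs and output use the same encoding.

\section{Collision of two trains}

A \emph{train} is a list of solitons of one species. We fix two species
$\lambda_\pm$ with $\re\lambda_+>\re\lambda_-$, which we call fast and slow.
From now on $C$ denotes constants depending only on $\lambda_\pm$, and $c$
denotes absolute constants. Both may increase from line to line. Set
\begin{equation}
  \eps=\frac{z-\lambda_-}{z-\bar\lambda_-}\,,\qquad
  w=\frac{z-\lambda_+}{z-\bar\lambda_+}\,.
\end{equation}
We use $\eps$ as the variable. Then $w$ is an automorphism of the unit disc,
and $w_0=w(0)$ satisfies $0<|w_0|<1$.

Let $T(\eps)$ be the product of the matrices (\ref{eq:B}) over a fast train. It
is regular and invertible at $\eps=0$. When $T_{22}(0)\neq0$, we call
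\begin{equation}
  F=T_{12}/T_{22}=\sum_{n\ge0}f_n\eps^n
\end{equation}
the \emph{symbol} of the train. For any $F$ holomorphic at $0$, we define its
Schur parameters $\gamma_j$ by
\begin{equation}
  F_0=F\,,\qquad \gamma_j=F_j(0)\,,\qquad
  F_{j+1}=\frac1\eps\;\frac{F_j-\gamma_j}{1+\bar\gamma_jF_j}\,.
  \label{eq:schur}
\end{equation}
All the $F_j$ are holomorphic at $0$. The sign in the denominator is opposite
to that of \cite{Sch}, and the $\gamma_j$ may be arbitrarily large.

\begin{proposition}
\label{prop:trains}
Let a fast train with symbol $F$ be followed by $M$ slow solitons of
polarisation $e_1$. Let $p_1,\dots,p_M$ be the final polarisations of the slow
solitons, and set $p_0=e_1$. Then
\begin{equation}
  \dist(p_j,p_{j+1})=\arctan|\gamma_j| \,,\qquad 0\le j<M \,.
  \label{eq:angles}
\end{equation}
\end{proposition}
\prf Let $W_j$ be the matrix of the fast train after it has crossed $j$ slow
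solitons. Lemma \ref{lem:refac} gives
\begin{equation}
  W_j\,\diag(\eps,1)=B_{\lambda_-,p_{j+1}}\,W_{j+1} \,.
  \label{eq:step}
\end{equation}
Define unitary matrices by $V_0=\II$ and
\[
  V_{j+1}=\frac{1}{\sqrt{1+|\gamma_j|^2}}\;V_j
  \begin{pmatrix}1&\gamma_j\\-\bar\gamma_j&1\end{pmatrix}.
\]
We show by induction that $p_j=V_je_1$ and that $V_j^{-1}W_je_2$ is
proportional to $(F_j,1)^t$. This is clear for $j=0$.

Comparing images in (\ref{eq:step}) at $\eps=0$, we find that $p_{j+1}^\perp$
is spanned by $W_j(0)e_2$. This vector is proportional to $V_j(\gamma_j,1)^t$,
hence to $V_{j+1}e_2$. Therefore $p_{j+1}=V_{j+1}e_1$, and
$B_{\lambda_-,p_{j+1}}=V_{j+1}\diag(\eps,1)V_{j+1}^{-1}$. The second column of
(\ref{eq:step}) now shows that $V_{j+1}^{-1}W_{j+1}e_2$ is proportional to
$\big((F_j-\gamma_j)/\eps,\,1+\bar\gamma_jF_j\big)^t$. This completes the
induction. Finally,
$|(V_je_1)^\dagger V_{j+1}e_1|=(1+|\gamma_j|^2)^{-1/2}$.
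\finproof

As in the classical case, the moduli of the Schur parameters are given by
determinants. Let ${\cal T}_m=(f_{i-j})_{0\le i,j<m}$, with $f_n=0$ for $n<0$.
Set $D_m=\det(\II+{\cal T}_m{\cal T}_m^\dagger)$ and $D_0=D_{-1}=1$.

\begin{lemma}
\label{lem:det}
One has $1+|\gamma_j|^2=D_{j+1}D_{j-1}/D_j^2$ for all $j\ge0$.
\end{lemma}
\prf The matrix $\II+{\cal T}_m{\cal T}_m^\dagger$ is the upper left
$m\times m$ block of the matrix of Taylor coefficients of
\[
  {\cal K}_F(\eps,\zeta)=\frac{1+F(\eps)\overline{F(\zeta)}}{1-\eps\bar\zeta}\,.
\]
With $\psi=(1+\bar\gamma_0F)/\sqrt{1+|\gamma_0|^2}$, the recursion
(\ref{eq:schur}) gives
\[
  {\cal K}_F(\eps,\zeta)=\psi(\eps)\,\overline{\psi(\zeta)}\,
  \big(1+\eps\bar\zeta\,{\cal K}_{F_1}(\eps,\zeta)\big)\,.
\]
Multiplication by $\psi$ is triangular, with diagonal entries
$\sqrt{1+|\gamma_0|^2}$. Hence $D_m(F)=(1+|\gamma_0|^2)^mD_{m-1}(F_1)$, and by
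iteration $D_m=\prod_{j<m}(1+|\gamma_j|^2)^{m-j}$.
\finproof

\section{Tridiagonal determinants}

Let $r\ge1$ and $M=2r+1$. To complex numbers $a_0,\dots,a_{2r}$ we associate
\begin{equation}
  \Delta_{-1}=1\,,\qquad\Delta_0=a_0\,,\qquad
  \Delta_l=a_{2l}\,\Delta_{l-1}-a_{2l-1}^2\,\Delta_{l-2}\quad(1\le l\le r)\,.
  \label{eq:cont}
\end{equation}
Thus $\Delta_l$ is the determinant of the matrix $(a_{i+j})_{0\le i,j\le l}$ in
which the entries with $|i-j|\ge2$ have been replaced by zero. We first show
that the Schur parameters can detect whether $\Delta_r=0$, and then that this
condition can express any formula.

\subsection{Symbols with rapidly growing coefficients}

The appropriate growth is given by the exponents
\begin{equation}
  \nu(n)=1+\Big\lfloor\frac{(n+1)^2}{2}\Big\rfloor=1,\,3,\,5,\,9,\,13,\dots
\end{equation}
They satisfy $\nu(2l+1)-\nu(2l)=\nu(2l+2)-\nu(2l+1)=2l+2$.

\begin{proposition}
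\label{prop:growth}
Let $Q\ge2$ and $0<\eta<1$. Assume that $|a_n|\le Q$ for all $n$, that
$|a_{2l+1}|\ge1/Q$ and $|\Delta_l|\ge1/Q$ for $0\le l<r$, and that either
$\Delta_r=0$ or $|\Delta_r|\ge1/Q$. Let $K\ge(QM)^{cM}\eta^{-2}$, with $c$ a
sufficiently large absolute constant, and suppose that
\begin{equation}
  \big|K^{-\nu(n)}f_n-a_n\big|\le QK^{-2}\,,\qquad 0\le n\le2r\,.
  \label{eq:growth}
\end{equation}
Then $|\gamma_j|\ge1/\eta$ for $j<2r$, and
\begin{equation}
  |\gamma_{2r}|\le\eta\quad\mbox{if }\Delta_r=0\,,\qquad
  |\gamma_{2r}|\ge1/\eta\quad\mbox{if }\Delta_r\neq0\,.
\end{equation}
\end{proposition}
\prf In this proof the constants implied by $O(\cdot)$ are at most
$(QM)^{c'M}$, with $c'$ absolute. By the Cauchy--Binet formula, $D_m$ is the
sum of the squared moduli of all square minors of ${\cal T}_m$, the empty one
included. The expansions of these minors contain altogether at most $(m+1)^m$
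terms. We look for the leading ones, for $m\le M$. Put
\[
  E_m=\nu(m-1)+\nu(m-3)+\cdots\,,
\]
the sum running over non-negative arguments, so that $E_0=E_{-1}=0$.

\medskip\noindent
$\bullet$ Case $m=2l+1$. After reversing the columns, ${\cal T}_m$ becomes
$(f_{i+j})_{-l\le i,j\le l}$. Set $\mu_i=\nu(2i)/2=\frac12+i(i+1)$ for $i\ge0$
and $\mu_i=0$ for $i<0$, so that $2\sum_i\mu_i=E_m$. For $i+j\ge0$, define the
deficit of the entry $(i,j)$ as $\mu_i+\mu_j-\nu(i+j)$. It equals
$\lfloor(i-j)^2/2\rfloor$ when $i,j\ge0$. When $j<0$ we have $i\ge1$, and the
deficit is at least $\mu_i-\nu(i-1)\ge\frac32$. The case $i<0$ is symmetric.

Define the deficit of a term of a minor as the sum of the deficits of its
entries, of the $\mu_i$ of the omitted rows, and of the $\mu_j$ of the omitted
columns. This is an integer $b$, and the term is $O(K^{E_m-b})$.

Since $\mu_0=\frac12$ and $\mu_i\ge\frac52$ for $i\ge1$, a term with $b\le1$
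uses only entries with $i,j\ge0$ and $|i-j|\le1$, and omits no positive index.
The minor being square, row $0$ and column $0$ are either both used, and $b=0$,
or both omitted, and $b=1$. Let $\Delta'_l$ be the tridiagonal determinant on
the indices $1,\dots,l$, with $\Delta'_0=1$. We obtain
\begin{equation}
  K^{-2E_{2l+1}}D_{2l+1}=\big|\Delta_l+O(K^{-2})\big|^2
  +K^{-2}\big|\Delta'_l+O(K^{-1})\big|^2+O(K^{-4})\,.
  \label{eq:odd}
\end{equation}

\noindent
$\bullet$ Case $m=2l$. The matrix is now $(f_{i+j+1})_{-l\le i,j<l}$. We take
$\mu_i=\nu(2i+1)/2=\frac12+(i+1)^2$ for $i\ge0$, and $\mu_i=0$ for $i<0$. The
deficit $\mu_i+\mu_j-\nu(i+j+1)$ equals $\lceil(i-j)^2/2\rceil$ when $i,j\ge0$.
When $j<0\le i+j+1$ it is at least $\mu_i-\nu(i)>0$, and symmetrically. The
only term of deficit zero is therefore $f_1f_3\cdots f_{2l-1}$. With
$A_l=a_1a_3\cdots a_{2l-1}$, we get
\begin{equation}
  K^{-2E_{2l}}D_{2l}=|A_l|^2+O(K^{-1})\,.
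  \label{eq:even}
\end{equation}

We now apply lemma \ref{lem:det}. The exponents $g_j=E_{j+1}-2E_j+E_{j-1}$
satisfy $g_0=1$ and $g_j+g_{j-1}=\nu(j)-\nu(j-1)$. Hence $g_{2l}=1$ and
$g_{2l+1}=2l+1$. If $j<2r$, or if $j=2r$ and $\Delta_r\neq0$, the leading
coefficients of the three determinants involved are at least $Q^{-2M}$. It
follows that $(1+|\gamma_j|^2)^{-1}=O(K^{-2})$.

Suppose finally that $\Delta_r=0$. The sequence $\Delta'_l$, with
$\Delta'_{-1}=0$, obeys the same recursion as $\Delta_l$. By induction,
$\Delta_{l-1}\Delta'_l-\Delta_l\Delta'_{l-1}=A_l^2$, so that
$\Delta_{r-1}\Delta'_r=A_r^2$. The second term of (\ref{eq:odd}) is now the
leading one for $l=r$, and its factor $K^{-2}$ cancels $K^{2g_{2r}}$. Thus
\[
  1+|\gamma_{2r}|^2=\frac{|\Delta'_r|^2\,|\Delta_{r-1}|^2}{|A_r|^4}+O(K^{-1})
  =1+O(K^{-1})\,.
\]
The lower bound on $K$ gives the stated inequalities.
\finproof

For example, when $r=1$ the recursion (\ref{eq:schur}) gives directly, for
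fixed $a_0,a_1,a_2$ and large $K$,
\[
  \gamma_0\sim Ka_0\,,\qquad \gamma_1\sim K\frac{a_1}{|a_0|^2}\,,\qquad
  \gamma_2=K\,\frac{\bar a_0}{|a_1|^2}\,(a_0a_2-a_1^2)+O(K^{-1})\,.
\]

\subsection{Encoding of Boolean formulas}

A train will have access to the input only through the numbers
\begin{equation}
  y_i=w_0^{-2(\omega_1+\dots+\omega_i)}\,,\qquad 0\le i\le k\,,
\end{equation}
and only linearly. The formula must therefore be encoded in these variables.
Our formulas are built from NOT and from binary AND and OR.

\begin{proposition}
\label{prop:formula}
Let $\varphi$ be given by a formula of depth $d$ in $k$ variables. There exist
$r\le2k\,4^d$ and linear forms
\begin{equation}
  a_n=\sum_{i=0}^k\alpha_{n,i}\,y_i\,,\qquad|\alpha_{n,i}|\le C\,,
  \qquad 0\le n\le 2r\,,
  \label{eq:forms}
\end{equation}
with the following properties for every input. For $l<r$ one has
$|a_{2l+1}|\ge C^{-1}$ and $|\Delta_l|\ge C^{-r}$. Moreover $\Delta_r=0$ if
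$\varphi(\omega)=0$, and $|\Delta_r|\ge C^{-r}$ if $\varphi(\omega)=1$.
\end{proposition}
\prf By Barrington's theorem \cite{Bar}, there is a list of at most $4^d$
instructions $(i;g^0,g^1)$, with $1\le i\le k$ and $g^0,g^1$ in the alternating
group ${\mathfrak A}_5$, such that the ordered product of the elements
$g^{\omega_i}$ is the identity exactly when $\varphi(\omega)=0$. (His
construction uses only $5$-cycles, products and conjugations, so it can be kept
inside ${\mathfrak A}_5$.)

We modify the list in two ways. First we insert instructions $(i;1,1)$ so that
consecutive indices differ by at most one. Then we split each instruction into
$(i;g,g)$ and $(i;g^0g^{-1},g^1g^{-1})$, with $g\notin\{1,g^0,g^1\}$. We obtain
$r\le2k\,4^d$ indices $i_l$ with $|i_{l+1}-i_l|\le1$, and elements $g_l\neq1$
depending only on $\omega_{i_l}$, such that $g_r\cdots g_1=1$ exactly when
$\varphi(\omega)=0$.

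Realise ${\mathfrak A}_5$, once and for all, as an icosahedral group of
M\"obius transformations for which $\infty$ has trivial stabiliser. Fix a point
$\sigma_0$ with trivial stabiliser outside the orbit of $\infty$. Since
$g_l\neq1$, we can write
\[
  g_l(\sigma)=u_l-\frac{h_l}{\sigma-v_l}\,,\qquad
  u_l=g_l(\infty)\,,\quad v_l=g_l^{-1}(\infty)\,,\quad h_l\neq0\,.
\]
Set $u_0=v_{r+1}=\sigma_0$, $\sigma_l=g_l(\sigma_{l-1})$ and
$\tau_l=\sigma_l-v_{l+1}$. Then
\begin{equation}
  \tau_0=u_0-v_1\,,\qquad \tau_l=u_l-v_{l+1}-\frac{h_l}{\tau_{l-1}}\,.
  \label{eq:tau}
\end{equation}
For $l<r$ we have $\tau_l\neq0$, because $\sigma_l$ and $v_{l+1}$ lie in
different orbits. Also, $\tau_r=0$ exactly when $\varphi(\omega)=0$. All the
numbers $u_l,v_l,h_l,\tau_l$ belong to a fixed finite set.

Let $j_0=i_1$, $j_r=i_r$, and $j_l=\min(i_l,i_{l+1})$ for $0<l<r$. Both
$j_{l-1}$ and $j_l$ then lie in $\{i_l-1,i_l\}$. Define
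\begin{equation}
  a_{2l}=y_{j_l}u_l-y_{j_l}v_{l+1}\,,\qquad
  a_{2l-1}=y_{i_l-1}\,
  \bigg(\frac{y_{j_{l-1}}\,y_{j_l}\,h_l}{y_{i_l-1}^2}\bigg)^{1/2}.
  \label{eq:an}
\end{equation}
The expression under the root depends only on $\omega_{i_l}$, and we choose a
root for each of its values.

Each term in (\ref{eq:an}) has the form $y_{i-1}\chi(\omega_i)$, for some $i$
and some function $\chi$ bounded by $C$. Such a term equals
$\alpha y_{i-1}+\alpha'y_i$, where $\alpha+\alpha'=\chi(0)$ and
$\alpha+\alpha'w_0^{-2}=\chi(1)$. This system is solvable since $w_0^2\neq1$,
and (\ref{eq:forms}) follows.

Finally, (\ref{eq:cont}), (\ref{eq:tau}) and (\ref{eq:an}) give
$\Delta_l/\Delta_{l-1}=y_{j_l}\tau_l$ by induction. As $|y_i|\ge1$, the
remaining assertions follow.
\finproof

\section{Universal programs}

\begin{proposition}
\label{prop:main}
Fix any two species with $\re\lambda_+>\re\lambda_-$. Every function
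$\varphi:\{0,1\}^k\to\{0,1\}$ is computed, with any prescribed error
$\delta\in(0,1)$, by a program of the following form. A fast train contains the
$k$ input solitons, no two of them adjacent. It is followed by a slow train
whose solitons all have polarisation $e_1$. The output is read on the last slow
soliton.

If $\varphi$ has a formula of depth $d$, the size of the program is bounded by
a polynomial in $k$, $2^d$ and $\log(1/\delta)$.
\end{proposition}

Every fast soliton collides here with every slow one, in contrast with
\cite{Ste}. Each input bit is supplied only once, however often the formula
reads it.

The remaining ingredient of the proof is a train with a prescribed symbol.

\begin{lemma}
\label{lem:write}
Let $G_0,\dots,G_k$ be polynomials in $\eps$ of degree less than $M$, with
coefficients of modulus at most $H$, where $H\ge2$. There is a fast train with
$k$ pairwise non-adjacent inputs, of length polynomial in $k$, $M$ and
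$\log H$, with the following property. For every input its symbol is defined,
and its first $M$ Taylor coefficients differ by at most $1/H$ from those of
\begin{equation}
  G=\sum_{i=0}^k w^{-2(\omega_1+\dots+\omega_i)}\,G_i \,.
  \label{eq:G}
\end{equation}
\end{lemma}
\prf Scalar factors which are regular and non-zero at $\eps=0$ do not affect
the symbol, and we drop them. With $S=\diag(w,1)$, fast solitons of
polarisations $e_1$ and $e_2$ then contribute $S$ and $S^{-1}$. The $i$-th
input soliton, followed by one soliton $e_2$, contributes $S^{-2\omega_i}$.

Consider next a block made of $\ell$ solitons $e_2$, one soliton
$(1,\bar\theta)^t$ and $\ell-1$ solitons $e_1$. It contributes
\begin{equation}
  \begin{pmatrix}
  1+|\theta|^2/w & (w-1)\,\theta\,w^{-\ell}\\[1mm]
  (w-1)\,\bar\theta\,w^{\ell-1} & 1+w|\theta|^2
  \end{pmatrix}.
  \label{eq:block}
\end{equation}
Let $L\ge M$ be an integer to be chosen. We take $L\le\ell<L+M$ and
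$\theta=\kappa w_0^\ell$, with $|\kappa|\le U$ and $U\ge1$. We work on a disc
$|\eps|\le1/(CL)$, on which $|w/w_0|^{\pm\ell}\le2$ and $|w-1|\ge1/C$. There
(\ref{eq:block}) differs by at most $CU^2|w_0|^{2L}$ from the ideal matrix
\begin{equation}
  \begin{pmatrix}1&\kappa\,(w-1)(w_0/w)^\ell\\0&1\end{pmatrix}.
  \label{eq:ideal}
\end{equation}

For each $i$ we use $M$ blocks, with $\ell=L+j$ for $0\le j<M$. We choose their
parameters $\kappa_j$ so that
\begin{equation}
  \sum_{j=0}^{M-1}\kappa_j\Big(\frac{w_0}{w}\Big)^j\equiv
  \frac{(w/w_0)^L}{w-1}\;G_i \mod\eps^M\,.
  \label{eq:kappa}
\end{equation}
This is possible because $\zeta=w_0/w-1$ is a local coordinate at $\eps=0$.
Indeed, the right-hand side is holomorphic and bounded by $CH$ on a disc
$|\zeta|\le1/(CL)$. We expand its Taylor polynomial in $\zeta$ of degree $M-1$
in powers of $1+\zeta$. Cauchy's estimates then give $|\kappa_j|\le U$, with
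$U=H(CL)^M$. The product of these $M$ ideal matrices is upper unitriangular,
and its corner entry is congruent to $G_i$ modulo $\eps^M$.

The train consists of the blocks for $G_0$, the first input and a soliton
$e_2$, the blocks for $G_1$, and so on up to the blocks for $G_k$. Its matrix
is a product of $J=(k+1)M+k$ factors. With ideal blocks, the second column of
this product is $(\tilde G,1)^t$, where $\tilde G\equiv G$ modulo $\eps^M$.

On the disc, each ideal factor has norm at most $CU$. As long as the error of
each block is at most $1$, the error of the product is at most
$J(CU)^{J+2}|w_0|^{2L}$. If this is at most $\frac12$, then $T_{22}$ does not
vanish on the disc, and $|F-\tilde G|\le(CU)^{3J}|w_0|^{2L}$ there. The first
$M$ Taylor coefficients of $F-G$ are then bounded by
\begin{equation}
  (CL)^M\,(CU)^{3J}\,|w_0|^{2L}\,.
  \label{eq:total}
\end{equation}
The logarithm of (\ref{eq:total}) is at most
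$CkM(\log H+M\log L)-2L\log(1/|w_0|)$. For
$L=\lceil C(kM^2\log H)^2\rceil$ with $C$ large, (\ref{eq:total}) is therefore
at most $1/H$, and the two smallness conditions used above also hold. The train
has at most $4(k+1)ML+2k$ solitons.
\finproof

\noindent\textbf{Proof of proposition \ref{prop:main}:}
Every Boolean function has a formula. Take $r$ and $\alpha_{n,i}$ from
proposition \ref{prop:formula}, and put $M=2r+1$ and $\eta=\delta/M$. The
numbers $a_n$ satisfy the assumptions of proposition \ref{prop:growth} for
every input, with $Q=C^{k+M}$. Let $K=(QM)^{cM}\eta^{-2}$. We apply lemma
\ref{lem:write} to
\[
  G_i=\sum_{n=0}^{2r}K^{\nu(n)}\alpha_{n,i}\,\eps^n\,,\qquad H=CK^{\nu(2r)}\,.
\]
The factor $w^{-2(\omega_1+\dots+\omega_i)}$ has constant term $y_i$, and its
$j$-th Taylor coefficient is at most $C^{k+j}$. Since $\nu(n-1)\le\nu(n)-2$,
the $n$-th coefficient of (\ref{eq:G}) differs from $K^{\nu(n)}a_n$ by at most
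$C^{k+M}K^{\nu(n)-2}$. This constant does not depend on $Q$ or $K$. The further
error $1/H$ is at most $K^{\nu(n)-2}$. Hence the symbol satisfies
(\ref{eq:growth}), provided that the constant in $Q$ was chosen large enough.

Let $M$ slow solitons of polarisation $e_1$ follow this train. By propositions
\ref{prop:trains} and \ref{prop:growth}, we have
$\dist(p_{j+1},p_j^\perp)\le\eta$ for $j<2r$. The number of these steps is
even, so $\dist(p_{2r},e_1)\le2r\eta$. The last polarisation $p_M$ is within
$\eta$ of $p_{2r}$ if $\varphi(\omega)=0$, and within $\eta$ of $p_{2r}^\perp$
if $\varphi(\omega)=1$. It is thus within $\delta$ of $e_1$ or of $e_2$
respectively, and
$|{\cal I}(\omega)-\varphi(\omega)|\le\sin^2\delta<\delta$.

Finally, $M\le4k\,4^d+1$, and $\log H$ is polynomial in $k$, $M$ and
$\log(1/\delta)$. This gives the bound on the size.
\finproof

\section{Exact solutions and reflecting boundary}

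\subsection{$N$-soliton solutions on the line}

The solitons of a train have equal velocities, whereas the scattering result
recalled in section 2 requires distinct ones. With distinct velocities, the
solitons of each train also collide among themselves. This does no harm.

\begin{proposition}
\label{prop:pde}
Let $\varphi$ and $\delta$ be as in proposition \ref{prop:main}, and let $N$ be
the size of the program. There is a program of size $N$ which computes
$\varphi$ with error $\delta$ and whose species satisfy
$\re\lambda_1>\dots>\re\lambda_N$. These species can be taken arbitrarily close
to $\lambda_\pm$.

Consequently, $\varphi$ is computed by $2^k$ exact $N$-soliton solutions of
(\ref{eq:manakov}), whose data at $t=-\infty$ differ only in the polarisations
of the $k$ input solitons.
\end{proposition}
\prf There are finitely many inputs, the inequalities defining the error are
strict, and (\ref{eq:rule}) is continuous. We may therefore perturb the fixed
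polarisations of the fast train slightly. As no two inputs are adjacent, we can
arrange that no two neighbours in this train are orthogonal, whatever the
input. The slow train already has this property.

Now subtract $j\tau$ from the species of the $j$-th soliton, with $\tau>0$
small. By lemma \ref{lem:prefix}, we may perform the collisions inside each
train first. The rule (\ref{eq:rule}) reads
\[
  p_1'=p_1+\frac{\lambda_2-\bar\lambda_2}{\lambda_1-\lambda_2}\,\Pi_{p_2}p_1\,,
  \qquad
  p_2'=p_2+\frac{\bar\lambda_1-\lambda_1}{\bar\lambda_2-\bar\lambda_1}\,
  \Pi_{p_1}p_2\,.
\]
When the two species tend to a common value, the pair of polarisations
$(p_2',p_1')$ tends to $(p_1,p_2)$, locally uniformly on non-orthogonal pairs.
By induction on these finitely many collisions, the list of polarisations is
unchanged in the limit $\tau\to0$.

The remaining collisions are between the two trains, and depend continuously on
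the data at $\tau=0$. The $M$-th polarisation of the final configuration
therefore tends to its value for $\tau=0$.
\finproof

\subsection{One species in front of a mirror}

We now place a mirror to the right of the configuration. It adds one move: if
the last soliton is $(\lambda,p)$ with $\re\lambda>0$, it is replaced by
$(-\bar\lambda,p)$. This is the reflection map associated in \cite{CZ} with the
Robin boundary condition. We state the result for this collision model.

\begin{proposition}
\label{prop:mirror}
Let $\re\lambda>0$. In front of a mirror, every Boolean function is computed by
a program whose solitons are all of species $\lambda$, with the error and the
size given in proposition \ref{prop:main}.
\end{proposition}
\prf Set $\lambda_+=\lambda$ and $\lambda_-=-\bar\lambda$. With these two
species, moves which are available at the same time involve disjoint solitons.
They commute, so their order does not matter.

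Take the fast train of proposition \ref{prop:main}, followed by $M$ solitons
$(\lambda,e_1)$. Let the latter reflect and cross one another first. Their
polarisations remain $e_1$, and we reach the configuration of proposition
\ref{prop:main}. The solitons reflected later have the same velocity as these
$M$ solitons, and do not meet them again.
\finproof

\section{Bounds on the computational power}

\subsection{Programs of polynomial size}

We use non-uniform complexity classes. A sequence of functions
$\varphi_k:\{0,1\}^k\to\{0,1\}$ is in ${\rm P/poly}$ if it has Boolean circuits
of polynomial size and fan-in two. It is in $\NC^j$ if these circuits can also
be taken of depth $O(\log^jk)$. For a finite set $\Lambda$ of species, let
${\rm Sol}(\Lambda)$ be the class of sequences computed with error $\frac13$ by
programs of polynomial size with species in $\Lambda$. Their polarisations and
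their initial order are arbitrary.

\begin{proposition}
\label{prop:nc}
If $\Lambda$ contains two species of different velocities, then
\begin{equation}
  \NC^1\subseteq{\rm Sol}(\Lambda)\subseteq\NC^2\,.
\end{equation}
\end{proposition}

Ungated collisions thus do not simulate general circuits with polynomial
overhead, unless ${\rm P/poly}=\NC^2$. Some hypothesis of this kind is to be
expected. By the first inclusion, an unconditional proof would separate
${\rm P/poly}$ from $\NC^1$.

\medskip
\prf A circuit unfolds into a formula of the same depth, so the first inclusion
follows from proposition \ref{prop:main}.

Conversely, consider a program of size $N$, and fix a sequence of at most $N^2$
collisions leading to the final configuration. For species in small disjoint
closed discs around the points of $\Lambda$, the rule (\ref{eq:rule}) is a
smooth map on a compact set. It is therefore Lipschitz, with a constant
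depending only on $\Lambda$. We round the points of $\Lambda$ and the fixed
polarisations to Gaussian rationals with $O(N^2)$ bits, and keep the same
sequence of exchanges. The output changes by less than $\frac16$. After
rounding, $\varphi(\omega)=1$ exactly when ${\cal I}(\omega)>\frac12$.

Iterated products, determinants and inverses of integer matrices are computable
in $\NC^2$ \cite{Coo}, and the same follows for Gaussian rational matrices.
Multiplication by (\ref{eq:linear}) is a linear operation on the coefficients
of a polynomial. The coefficients of all the $P_{\lambda,j}$ are thus entries
of iterated matrix products.

Let $n$ be the output position. By lemma \ref{lem:prefix}, the coefficients of
the $n$-th final prefix are the unique solution of a linear system $Au=b$ of
polynomial size. They are given by $u=(A^\dagger A)^{-1}A^\dagger b$. The same
holds for the preceding prefix. By (\ref{eq:linear}), the subleading
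coefficients of these two prefixes differ by
$-\bar\lambda\,\II-(\lambda-\bar\lambda)\Pi_p$, where $(\lambda,p)$ is the
output soliton. This yields ${\cal I}(\omega)$ in a bounded number of $\NC^2$
stages.
\finproof

\subsection{Programs of small width}

Every function of $k$ bits can be evaluated, from its disjunctive normal form,
by a long list of instructions acting on only $k+O(1)$ bits of memory. One
might hope likewise to store the data in a short train and to send a long train
of instructions through it. This is impossible.

We call \emph{width} of a program the number of its solitons which do not
belong to its most frequent species.

\begin{proposition}
\label{prop:width}
Let $k\ge2$. Programs of width at most $s$, of any size and with any species,
compute with error $\frac12$ at most $2^{(k+s)^c}$ functions of $k$ variables.
In particular, all but a vanishing fraction of the $2^{2^k}$ functions require
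a width exponential in $k$.
\end{proposition}
\prf We count parameters, in the manner of \cite{GJ}. Call a soliton special if
it is an input, the output, or of a minority species. The other solitons form
at most $s+k+2$ blocks of consecutive solitons of the majority species.

A special soliton which can collide with the nearest member of a block can go
on to cross the whole block. By lemma \ref{lem:prefix}, the final configuration
is therefore reached in $O((k+s)^2)$ moves. Each move is either a collision of
two special solitons, or the passage of a minority soliton $(\lambda,p)$
through a block.

Let $T(z)$ be the product of the matrices (\ref{eq:B}) over such a block. By
(\ref{eq:rule}) and lemma \ref{lem:refac}, a passage is described, according to
its direction, by
\[
  p'=T(\bar\lambda)\,p\,,\quad T'=B_{\lambda,p'}^{-1}\,T\,B_{\lambda,p}
  \qquad\mbox{or}\qquad
  p'=T(\lambda)^{-1}p\,,\quad T'=B_{\lambda,p}\,T\,B_{\lambda,p'}^{-1}\,.
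\]
At a minority species or its conjugate, $T$ and $T'$ are regular, and the two
outer factors have together at most a simple pole. The first $m$ Taylor
coefficients of $T$ at all these points thus determine $p'$ and the first $m-1$
coefficients of $T'$. A block is crossed at most $s$ times, so it is enough to
know its first $s+1$ coefficients at these points.

Now fix the type of the program. By this we mean the order of the blocks and
special solitons, the markings, the equalities between species and the ordering
of their velocities. There are $2^{O((k+s)^2)}$ types. Take as parameters the
real and imaginary parts of the minority species, of the fixed special
polarisations and of the Taylor coefficients above. Their number $\ell$ is
polynomial in $k+s$, whatever the lengths of the blocks.

For each $\omega$, the number ${\cal I}(\omega)-\frac12$ is obtained from the
parameters by a fixed sequence of real arithmetic operations, of length
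polynomial in $k+s$. No division by zero occurs for an actual program.
Multiplying numerator and denominator, we find a polynomial in the parameters
which has the sign of ${\cal I}(\omega)-\frac12$. Its degree is at most some
$D$ with $\log D$ polynomial in $k+s$. If the program computes a function, these
$2^k$ signs are non-zero and determine it.

By Warren's theorem \cite{War}, $m\ge\ell$ real polynomials of degree at most
$D$ in $\ell$ variables take at most $(4eDm/\ell)^\ell$ patterns of non-zero
signs. For $m<\ell$ there are at most $2^\ell$ patterns. Taking $m=2^k$ and
summing over the types proves the proposition.
\finproof

\section{Conclusion}

Time gating is not needed for Boolean universality: the scattering of Manakov
solitons on the line computes every function, and computes $\NC^1$ with
polynomially many solitons. Factorised scattering is responsible both for the
construction and for its limits, since it reduces a whole train to one matrix
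function and the final state to a linear system.

The programs that we constructed have one output, and their fixed polarisations
are specified to exponential accuracy. We make no claim about their tolerance
to noise. It would be of interest to know whether a finite set of polarisations
suffices.

The exact position of ${\rm Sol}(\Lambda)$ between $\NC^1$ and $\NC^2$ also
remains to be found. Finally, our results concern finitely many solitons. They
do not decide whether a finite perturbation of an infinite periodic background
can simulate the unbounded run of a Turing machine.

\begin{thebibliography}{99}

\bibitem{Man}
S.V.~Manakov, \textsl{On the theory of two-dimensional stationary self-focusing
of electromagnetic waves,} Sov. Phys. JETP \textbf{38} (1974) 248.

\bibitem{RLH}
R.~Radhakrishnan, M.~Lakshmanan and J.~Hietarinta, \textsl{Inelastic collision
and switching of coupled bright solitons in optical fibers,} Phys. Rev.
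\textbf{E56} (1997) 2213.

\bibitem{Tsu}
T.~Tsuchida, \textsl{$N$-soliton collision in the Manakov model,} Prog. Theor.
Phys. \textbf{111} (2004) 151 and \texttt{nlin/0302059}.

\bibitem{APT}
M.J.~Ablowitz, B.~Prinari and A.D.~Trubatch, \textsl{Soliton interactions in
the vector NLS equation,} Inverse Problems \textbf{20} (2004) 1217.

\bibitem{CZ}
V.~Caudrelier and Q.C.~Zhang, \textsl{Yang--Baxter and reflection maps from
vector solitons with a boundary,} Nonlinearity \textbf{27} (2014) 1081 and
\texttt{arXiv:1205.1133}.

\bibitem{JSS96}
M.H.~Jakubowski, K.~Steiglitz and R.K.~Squier, \textsl{When can solitons
compute?} Complex Systems \textbf{10} (1996) 1.

\bibitem{JSS98}
M.H.~Jakubowski, K.~Steiglitz and R.K.~Squier, \textsl{State transformations of
colliding optical solitons and possible application to computation in bulk
media,} Phys. Rev. \textbf{E58} (1998) 6752.

\bibitem{Ste}
K.~Steiglitz, \textsl{Time-gated Manakov spatial solitons are computationally
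universal,} Phys. Rev. \textbf{E63} (2000) 016608.

\bibitem{RSP}
D.~Rand, K.~Steiglitz and P.R.~Prucnal, \textsl{Signal standardization in
collision-based soliton computing,} Int. J. Unconventional Computing \textbf{1}
(2005) 31.

\bibitem{JSS17}
M.H.~Jakubowski, K.~Steiglitz and R.K.~Squier, \textsl{Computing with classical
soliton collisions,} in ``Advances in Unconventional Computing''
(A.~Adamatzky ed.), Springer, 2017.

\bibitem{VKLM}
M.~Vijayajayanthi, T.~Kanna, M.~Lakshmanan and K.~Murali, \textsl{Explicit
construction of single input--single output logic gates from three soliton
solution of Manakov system,} Commun. Nonlinear Sci. Numer. Simul. \textbf{36}
(2016) 391 and \texttt{arXiv:1510.02878}.

\bibitem{VKML}
M.~Vijayajayanthi, T.~Kanna, K.~Murali and M.~Lakshmanan, \textsl{Harnessing
energy sharing collisions of Manakov solitons to implement universal NOR and OR
logic gates,} \texttt{arXiv:1806.00965}.

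\bibitem{VKL}
M.~Vijayajayanthi, T.~Kanna and M.~Lakshmanan, \textsl{Simulation of universal
optical logic gates under energy sharing collisions of Manakov solitons and
fulfillment of practical optical logic criteria,} \texttt{arXiv:2311.13419}.

\bibitem{FCC}
L.~Falsi, F.~Coppini and C.~Conti, \textsl{Nonlinear spectral computing,}
\texttt{arXiv:2610.09081}.

\bibitem{Sch}
I.~Schur, \textsl{\"Uber Potenzreihen, die im Innern des Einheitskreises
beschr\"ankt sind,} J. Reine Angew. Math. \textbf{147} (1917) 205.

\bibitem{Bar}
D.A.~Barrington, \textsl{Bounded-width polynomial-size branching programs
recognize exactly those languages in $NC^1$,} J. Comput. System Sci.
\textbf{38} (1989) 150.

\bibitem{AMP}
F.~Ablayev, C.~Moore and C.~Pollett, \textsl{Quantum and stochastic branching
programs of bounded width,} Lecture Notes in Comput. Sci. \textbf{2380} (2002)
343.

\bibitem{BIZ}
K.~Bringmann, C.~Ikenmeyer and J.~Zuiddam, \textsl{On algebraic branching
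programs of small width,} J. ACM \textbf{65} (2018), article 32.

\bibitem{Haa}
J.~Haah, \textsl{Product decomposition of periodic functions in quantum signal
processing,} Quantum \textbf{3} (2019) 190.

\bibitem{Moo}
C.~Moore, \textsl{Quasilinear cellular automata,} Physica \textbf{D103} (1997)
100.

\bibitem{Coo}
S.A.~Cook, \textsl{A taxonomy of problems with fast parallel algorithms,}
Information and Control \textbf{64} (1985) 2.

\bibitem{GJ}
P.W.~Goldberg and M.R.~Jerrum, \textsl{Bounding the Vapnik--Chervonenkis
dimension of concept classes parameterized by real numbers,} Machine Learning
\textbf{18} (1995) 131.

\bibitem{War}
H.E.~Warren, \textsl{Lower bounds for approximation by nonlinear manifolds,}
Trans. Amer. Math. Soc. \textbf{133} (1968) 167.

\end{thebibliography}
\end{document}
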